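\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[linesnumbered,lined,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ugp}{u_G(p)}

\title{Hypergraph Unreliability in Polynomial Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The unreliability of a hypergraph is the probability that independent random failures of its hyperedges leave it disconnected. Cen, Li, and Panigrahi (STOC 2024) showed how to approximate it in quasi-polynomial time. Zheng (2026) recently obtained a fully polynomial randomized approximation scheme, by importance sampling on the paths of a continuous-time contraction process.

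We give a short and entirely discrete proof of these results. Our algorithm adds hyperedges one at a time, choosing each with probability proportional to the number of pairs of components that would remain. The analysis consists of one double-counting inequality and one telescoping product. On an $m$-hyperedge, $n$-vertex hypergraph, it yields a $(1\pm\eps)$-approximation with high probability in $O(mn^4\eps^{-2}\log n)$ time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the hypergraph unreliability problem consists of a hypergraph $G=(V,E)$, with $n$ vertices and $m$ hyperedges of arbitrary size, and a number $0<p<1$. Each hyperedge fails independently with probability $p$. The task is to find the probability $\ugp$ that the surviving hyperedges do not connect $V$. Exact computation is \#{\tt P}-hard already for graphs~\cite{Val79,PB83}, so one asks for a $(1\pm\eps)$-approximation. Direct simulation does not give one efficiently, because $\ugp$ can be exponentially small.

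For graphs, Karger~\cite{Kar99} found the first fully polynomial randomized approximation scheme (FPRAS), and a long sequence of improvements has led to almost-linear time~\cite{CLP25}. Karger's approach relies on a graph having few near-minimum cuts, which is false for hypergraphs of large rank~\cite{KK15}. Cen, Li, and Panigrahi~\cite{CLP24} were the first to get past this obstacle. For fixed $\eps$, they gave two algorithms that succeed with high probability:
\begin{itemize}
\item a $(1\pm\eps)$-approximation in $m^{O(\log n)}$ time (their Theorem 1.1), and
\item a $(1\pm\eps)$-approximation with an extra additive error $\delta$ in $m\cdot n^{O(\log n\cdot\log\log(1/\delta))}$ time (their Theorem 1.2).
\end{itemize}
Both algorithms are recursive and treat large and small hyperedges separately. Their analysis uses a continuous-time contraction process in which hyperedges are doubled and oriented, and each contracted vertex carries a representative.

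Zheng~\cite{Zhe26} recently turned that process into an FPRAS, and his proof is the simplest earlier one that we know. He picks a random pair of representatives and suppresses the contractions that would destroy it. He then corrects for the likelihood of the continuous-time path and for the number of pairs that survive. To run this with finitely many bits, he computes a minimum cut, introduces an auxiliary absorbing process, and discretizes time.

\subsection{Our Results}

We give a simpler algorithm and proof for the following statement. As in~\cite{CLP24}, an arithmetic operation or a random draw counts as one step.

\begin{theorem}\label{thm:main}
For any $\eps,\eta\in(0,1)$, there is a randomized algorithm for the hypergraph unreliability problem that runs in $O(mn^4\eps^{-2}\log(2/\eta))$ time and, with probability at least $1-\eta$, returns a value in $(1\pm\eps)\,\ugp$.
\end{theorem}

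For fixed $\eps$ and inverse polynomial $\eta$, the running time is $m\cdot n^{O(1)}$ and there is no additive error. This implies both theorems of~\cite{CLP24}. (For the first, note that $n\le m^{\log_2 n}$ when $m\ge2$; the case $m\le 1$ is trivial.) The only outside result used in the proof is the Chernoff bound.

A short reduction then recovers the general form of Zheng's theorem, in which failure probabilities may differ and time is measured in bit operations.

\begin{theorem}[Zheng~\cite{Zhe26}]\label{thm:general}
Suppose each hyperedge $e$ fails independently with its own rational probability $p_e\in[0,1]$. Given rational $\eps,\eta\in(0,1)$, the unreliability can be $(1\pm\eps)$-approximated with probability at least $1-\eta$, using a worst-case number of bit operations that is polynomial in the input length, $1/\eps$, and $\log(1/\eta)$.
\end{theorem}

Thus the existence of an FPRAS is due to Zheng. The contribution of this paper is the simpler algorithm and its proof.

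\subsection{Our Techniques}

We replace the probability by a counting problem: for each $j$, how many sets of $j$ hyperedges fail to connect $V$? To estimate this number, we grow such a set one random hyperedge at a time, and take the reciprocal of the probability of the choices made, divided by $j!$. This is Knuth's estimator~\cite{Knu75}. It is unbiased for any rule that gives every legal choice positive probability. The difficulty is to find a rule under which no sequence of choices is too unlikely.

Our rule gives a set of hyperedges with $k$ components the weight $\binom k2$, and chooses the next hyperedge in proportion to the weight of the resulting set. Let $\lambda$ be the minimum cut value. A hyperedge that merges $r\ge 2$ of the $k$ components destroys at least an $r/k$ fraction of the weight, and every component is crossed by at least $\lambda$ hyperedges. So the available hyperedges together lose at least $\lambda$ times the current weight, as if $\lambda$ of them were missing. Along a run the weights telescope, and the estimate is at most $\binom n2\binom{m-\lambda}{j}$. The true count is at least $\binom{m-\lambda}{j}$, because any set that avoids a fixed minimum cut is counted. Hence $O(n^2)$ runs suffice for constant accuracy and confidence.

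\paragraph{Relation to earlier work.}
The ingredients have clear precedents. Adding edges in random order is a classical way to simulate reliability~\cite{EGL91}. Knuth-style estimators have been applied to the number of \emph{connected} subgraphs of each size~\cite{BCS10,HS15}, where the guarantees in~\cite{HS15} take exponential time. Averaging over degree cuts, and the resulting factor $\binom n2$, come from Karger's contraction algorithm~\cite{Kar93}. The idea of contracting large hyperedges with reduced probability is due to Chandrasekaran, Xu, and Yu~\cite{CXY21}; see also Fox, Panigrahi, and Zhang~\cite{FPZ23}. Our Lemma~\ref{lem:weight} is a form of the calculation behind these minimum cut algorithms.

The closest work is Zheng's~\cite{Zhe26}. His estimator is also a biased contraction corrected by its likelihood, and it obeys the same $\binom n2$ bound, which builds on the inequality $\ugp\le n^2p^\lambda$ of~\cite{CLP24}. The factor by which our weight drops in a contraction equals the fraction of pairs of representatives that survive it. So our rule can be viewed as his with the protected pair averaged out. That averaging removes the doubled hyperedges, the orientations, the representatives, and the separate correction for surviving pairs. Counting sets by size removes continuous time, and with it the path densities, the absorbing process, the discretization, and the minimum cut computation.

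\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:contraction} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:general} deduces Theorem~\ref{thm:general}, and Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Hypergraphs.}
Hyperedges are non-empty subsets of $V$, and parallel hyperedges count as distinct elements of $E$. We assume $n\ge2$ and $m\ge1$, since the problem is trivial otherwise. A hyperedge \emph{crosses} $S\subseteq V$ if it meets both $S$ and $V\setminus S$. The \emph{minimum cut value} $\lambda$ is the least number of hyperedges that cross a set $S$ with $\emptyset\ne S\ne V$.

For $F\subseteq E$, the \emph{components} of $F$ are the connected components of $(V,F)$, including isolated vertices. They are the vertices that remain after contracting $F$. Let $k(F)$ be their number, and call $F$ \emph{disconnected} if $k(F)\ge2$. Every subset of a disconnected set is disconnected. We write $F+e$ for $F\cup\{e\}$.

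Let $D_j$ be the number of disconnected sets of exactly $j$ hyperedges. Summing over the set of surviving hyperedges gives
\begin{equation}\label{eq:expand}
\ugp=\sum_{j=0}^m D_j\,(1-p)^jp^{m-j}.
\end{equation}
Any set that avoids the $\lambda$ hyperedges of a fixed minimum cut is disconnected, so
\begin{equation}\label{eq:lower}
D_j\ge\binom{m-\lambda}{j}.
\end{equation}

\paragraph{Random variables.}
We use the Chernoff bound in the following form (Theorem 1.1 of~\cite{DP09}, rescaled).

\begin{fact}\label{fact:chernoff}
Let $X$ have mean $\mu>0$ and satisfy $0\le X\le B\mu$. For $\eps\in(0,1)$, the average of $T$ independent samples of $X$ lies in $(1\pm\eps)\mu$ with probability at least $1-2\exp(-\eps^2T/(3B))$.
\end{fact}

\section{Random Contraction Weighted by Pairs of Components}
\label{sec:contraction}

We construct an unbiased estimator of $\ugp$ that never exceeds $\binom n2\ugp$ and can be sampled in $O(mn^2)$ time. Theorem~\ref{thm:main} follows by averaging.

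\subsection{Algorithm Description}

For $F\subseteq E$, define
\[
w(F)=\binom{k(F)}{2}
\qquad\text{and}\qquad
W(F)=\sum_{e\in E\setminus F}w(F+e).
\]
The \emph{weight} $w(F)$ is a positive integer if $F$ is disconnected, and zero otherwise. Algorithm~\ref{alg:estimate} grows a disconnected set for as long as it can. After $j$ steps it records an estimate $Y_j$ of $D_j$, and at the end it substitutes these estimates into~\eqref{eq:expand}. It does not need to know $\lambda$.

\begin{algorithm}[ht]
\caption{Estimate$(G=(V,E),p)$}
\label{alg:estimate}
$F_0\gets\emptyset$, \ $Y_0\gets1$, \ and $Y_1,\ldots,Y_m\gets0$.\\
\For{$j=1$ \KwTo $m$}{
  \lIf{$W(F_{j-1})=0$}{exit the loop.}
  Choose $e_j\in E\setminus F_{j-1}$, taking each $e$ with probability $w(F_{j-1}+e)/W(F_{j-1})$.\\
  $F_j\gets F_{j-1}+e_j$.\\
  $Y_j\gets Y_{j-1}\cdot\dfrac{W(F_{j-1})}{j\cdot w(F_j)}$.
}
\Return $X=\sum_{j=0}^m Y_j\,(1-p)^jp^{m-j}$.
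\end{algorithm}

\subsection{Correctness}

The guarantee that we need is the following.

\begin{lemma}\label{lem:correct}
For every $0\le j\le m$, we have $\E[Y_j]=D_j$ and $0\le Y_j\le\binom n2D_j$. Consequently, $\E[X]=\ugp$ and $0\le X\le\binom n2\ugp$.
\end{lemma}

It rests on one inequality, which we prove right afterwards.

\begin{lemma}\label{lem:weight}
Every $F\subseteq E$ satisfies $W(F)\le(m-|F|-\lambda)\,w(F)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
The claims about $X$ follow from those about $Y_j$ by~\eqref{eq:expand}. Since $Y_0=D_0=1$, fix $j\ge1$.

\emph{Expectation.}
There are $j!\,D_j$ sequences $\sigma=(e_1,\ldots,e_j)$ of distinct hyperedges that form a disconnected set. The algorithm only moves to sets of positive weight. So either its first $j$ choices are one of these sequences, or it stops earlier and $Y_j=0$. For each such $\sigma$, all prefixes $F_i=\{e_1,\ldots,e_i\}$ are disconnected, so the algorithm begins with $\sigma$ with probability
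\[
\pi(\sigma)=\prod_{i=1}^j\frac{w(F_i)}{W(F_{i-1})}>0.
\]
When it does, $Y_j=1/(j!\,\pi(\sigma))$. Each $\sigma$ therefore contributes $1/j!$ to $\E[Y_j]$, and $\E[Y_j]=D_j$.

\emph{Upper bound.}
Suppose the algorithm makes at least $j$ choices, as otherwise $Y_j=0$. Lemma~\ref{lem:weight} gives $0<W(F_{i-1})\le(m-\lambda-i+1)\,w(F_{i-1})$ for every $i\le j$. Hence
\begin{equation}\label{eq:telescope}
Y_j=\prod_{i=1}^j\frac{W(F_{i-1})}{i\cdot w(F_i)}
\le\prod_{i=1}^j\frac{m-\lambda-i+1}{i}\cdot\frac{w(F_{i-1})}{w(F_i)}
=\binom{m-\lambda}{j}\frac{w(F_0)}{w(F_j)}
\le\binom n2\binom{m-\lambda}{j},
\end{equation}
because $w(F_0)=\binom n2$ and $w(F_j)\ge1$. By~\eqref{eq:lower}, this is at most $\binom n2D_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $k=k(F)$. If $k=1$, both sides are zero, so assume $k\ge2$. For $e\in E\setminus F$, let $r_e$ be the number of components of $F$ that $e$ crosses. Each component is crossed by at least $\lambda$ hyperedges, none of which lies in $F$. Thus $\sum_{e\in E\setminus F}r_e\ge k\lambda$.

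If $e$ lies inside a component, then $r_e=0$ and $w(F+e)=w(F)$. Otherwise $e$ merges $r_e\ge2$ components into one, and
\[
w(F+e)=\frac{(k-r_e+1)(k-r_e)}{2}\le\frac{(k-1)(k-r_e)}{2}=\Bigl(1-\frac{r_e}{k}\Bigr)w(F).
\]
In both cases $w(F+e)\le(1-r_e/k)\,w(F)$. Summing over the $m-|F|$ hyperedges outside $F$ proves the lemma.
\end{proof}

\subsection{Running Time}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:estimate} can be implemented in $O(mn^2)$ time.
\end{lemma}

\begin{proof}
Let $F$ be the current set and $k=k(F)$. Label each vertex by its component. For $1\le r\le k$, keep an array $L_r$ of the hyperedges outside $F$ that meet exactly $r$ components. Building these arrays takes $O(mn)$ time.

Every $e\in L_r$ has $w(F+e)=\binom{k-r+1}{2}$. So in $O(n)$ time we can compute $W(F)$, choose $r$ with probability $|L_r|\binom{k-r+1}{2}/W(F)$, and remove a uniformly random element of $L_r$. If $r=1$, the components do not change. If $r\ge2$, we update the labels and rebuild the arrays, which happens fewer than $n$ times because $k$ decreases. The total is $m\cdot O(n)+n\cdot O(mn)$, and the final sum takes $O(m)$ further steps.
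\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Return the average of $T=\lceil3\binom n2\eps^{-2}\rceil\cdot\lceil\log_2(2/\eta)\rceil$ independent runs of Algorithm~\ref{alg:estimate}. By Lemma~\ref{lem:correct} and Fact~\ref{fact:chernoff} with $B=\binom n2$, it lies in $(1\pm\eps)\ugp$ with probability at least $1-\eta$. By Lemma~\ref{lem:time}, the running time is $O(Tmn^2)$.
\end{proof}

The linear dependence on $m$ does not rely on long numbers. The output is formed from $p$, $1-p$, and non-negative integers without subtraction, and each of its terms passes through $O(m+T)$ operations. Floating-point arithmetic with $O(\log((m+T)/\eps))$ significant bits therefore adds relative error at most $\eps$.

\section{Unequal Failure Probabilities and Bit Complexity}
\label{sec:general}

We now deduce Theorem~\ref{thm:general}. The simulation of one edge by parallel copies goes back to Karger~\cite{Kar99}, and the bound on the effect of rounding the $p_e$ appears in~\cite{Zhe26}.

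\begin{proof}[Proof of Theorem~\ref{thm:general}]
Contract the hyperedges with $p_e=0$ and delete those with $p_e=1$. Unless the remaining instance is trivial, we may assume $n\ge2$, $m\ge1$, and $0<p_e<1$ for all $e$. Let $u$ be its unreliability.

\emph{Reduction to one probability.}
Set $p=1-\eps/(2m)$, and let $c_e$ be the least positive integer with $p^{c_e}\le p_e$. Then $c_e\le1+(2m/\eps)\ln(1/p_e)$. Form $G'$ by replacing each $e$ with $c_e$ parallel copies. Its number of hyperedges $m'$ is polynomial in the input length and $1/\eps$.

When the copies fail with probability $p$ each, all copies of $e$ fail with probability $p^{c_e}\in[p\cdot p_e,\,p_e]$. As a function of a single failure probability $x$, unreliability has the form $a+bx$ with $a,b\ge0$, because deleting a hyperedge cannot reconnect a hypergraph. Changing the $m$ probabilities one at a time thus gives
\[
(1-\eps/2)\,u\le p^mu\le u_{G'}(p)\le u.
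\]
Apply Theorem~\ref{thm:main} to $G'$ and $p$ with parameters $\eps/2$ and $\eta/2$, and let $T$ be the number of runs. The result lies in $(1\pm\eps)u$ with probability at least $1-\eta/2$.

\emph{Bit complexity.}
The output is an average of $T$ sums of $m'+1$ terms. Each term is a product of $O(m')$ factors, and each factor is $p$, $1-p$, or a ratio of integers that are at most $m'n^2$. So exact rational arithmetic takes polynomial time.

The random choices in Lemma~\ref{lem:time} need at most $2m'T$ uniform integers, from ranges of size at most $m'n^2$. Draw each from fair bits by rejection, so that an attempt succeeds with probability at least $1/2$. Stop and return $0$ if any draw fails $\lceil\log_2(4m'T/\eta)\rceil$ times in a row. This adds at most $\eta/2$ to the error probability and makes the time bound hold in the worst case.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

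Weighting each partial contraction by its number of pairs of components is enough to approximate hypergraph unreliability in polynomial time. The proof has two further consequences. First, taking expectations in~\eqref{eq:telescope} and using~\eqref{eq:lower} gives
\[
\binom{m-\lambda}{j}\le D_j\le\binom n2\binom{m-\lambda}{j}\qquad\text{for all }j.
\]
By~\eqref{eq:expand}, this is a term-by-term refinement of the bound $p^\lambda\le\ugp\le n^2p^\lambda$ of~\cite{CLP24}. Second, the $Y_j$ do not depend on $p$. By Fact~\ref{fact:chernoff} and a union bound, $O(n^2\eps^{-2}\log(2m/\eta))$ runs give $(1\pm\eps)$-approximations to all the $D_j$ with probability at least $1-\eta$, and hence to $\ugp$ for all $p$ at once.

We have not tried to optimize the running time. We do not know whether the almost-linear time bound for graphs~\cite{CLP25} extends to hypergraphs.

\begin{thebibliography}{CXY21}

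\bibitem[BCS10]{BCS10}
I.~Beichl, B.~Cloteaux, and F.~Sullivan.
An approximation algorithm for the coefficients of the reliability polynomial.
\emph{Congressus Numerantium}, 197:143--151, 2010.

\bibitem[CLP24]{CLP24}
R.~Cen, J.~Li, and D.~Panigrahi.
Hypergraph unreliability in quasi-polynomial time.
In \emph{STOC}, 2024. arXiv:2403.18781.

\bibitem[CLP25]{CLP25}
R.~Cen, J.~Li, and D.~Panigrahi.
Network unreliability in almost-linear time.
In \emph{STOC}, 2025. arXiv:2503.23526.

\bibitem[CXY21]{CXY21}
K.~Chandrasekaran, C.~Xu, and X.~Yu.
Hypergraph $k$-cut in randomized polynomial time.
\emph{Mathematical Programming}, 186:85--113, 2021.

\bibitem[DP09]{DP09}
D.~Dubhashi and A.~Panconesi.
\emph{Concentration of Measure for the Analysis of Randomized Algorithms}.
Cambridge University Press, 2009.

\bibitem[EGL91]{EGL91}
T.~Elperin, I.~Gertsbakh, and M.~Lomonosov.
Estimation of network reliability using graph evolution models.
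\emph{IEEE Transactions on Reliability}, 40(5):572--581, 1991.

\bibitem[FPZ23]{FPZ23}
K.~Fox, D.~Panigrahi, and F.~Zhang.
Minimum cut and minimum $k$-cut in hypergraphs via branching contractions.
\emph{ACM Transactions on Algorithms}, 19(2), 2023.

\bibitem[HS15]{HS15}
D.~G. Harris and F.~Sullivan.
Sequential importance sampling algorithms for estimating the all-terminal reliability polynomial of sparse graphs.
In \emph{APPROX/RANDOM}, pages 323--340, 2015.

\bibitem[Kar93]{Kar93}
D.~R. Karger.
Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm.
In \emph{SODA}, 1993.

\bibitem[Kar99]{Kar99}
D.~R. Karger.
A randomized fully polynomial time approximation scheme for the all-terminal network reliability problem.
\emph{SIAM Journal on Computing}, 29(2):492--514, 1999.

\bibitem[KK15]{KK15}
D.~Kogan and R.~Krauthgamer.
Sketching cuts in graphs and hypergraphs.
In \emph{ITCS}, 2015. arXiv:1409.2391.

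\bibitem[Knu75]{Knu75}
D.~E. Knuth.
Estimating the efficiency of backtrack programs.
\emph{Mathematics of Computation}, 29:121--136, 1975.

\bibitem[PB83]{PB83}
J.~S. Provan and M.~O. Ball.
The complexity of counting cuts and of computing the probability that a graph is connected.
\emph{SIAM Journal on Computing}, 12(4):777--788, 1983.

\bibitem[Val79]{Val79}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM Journal on Computing}, 8(3):410--421, 1979.

\bibitem[Zhe26]{Zhe26}
Z.~Zheng.
A fully polynomial randomized approximation scheme for hypergraph unreliability.
arXiv:2610.41714, 2026.

\end{thebibliography}

\end{document}
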